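\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\quad}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Completely regular Ellis semigroups and Li--Yorke pairs]{Completely regular Ellis semigroups\\ in the presence of Li--Yorke pairs}
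\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Kellendonk proved that the Ellis semigroup of a homeomorphism of a totally disconnected compact metric space is completely regular (a union of groups) if and only if there are no Li--Yorke pairs. We show that this equivalence is false for general compact metric spaces, even for minimal homeomorphisms of planar continua.

More precisely, every infinite minimal rotation has a Li--Yorke chaotic, regular almost automorphic extension whose Ellis semigroup is completely regular. The extension can be chosen tame, in which case we compute its Ellis semigroup entirely, or with $2^{\cont}$ minimal idempotents.

We also prove that complete regularity always implies zero entropy, and that it can coexist with a Li--Yorke pair only if there are at least $\cont$ idempotents and the system is not expansive.
\end{abstract}

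\maketitle

\section{Introduction}

By a topological dynamical system (TDS) we mean a pair $(X,T)$ consisting of a compact metric space $(X,d)$ and a homeomorphism $T$ of $X$. Its \emph{Ellis semigroup} $E(X)$ is the set of all pointwise limits of nets of powers $T^n$, $n\in\Z$. The model for translating between the algebra of $E(X)$ and the dynamics of $T$ is Ellis' theorem that $E(X)$ is a group precisely when $(X,T)$ is distal \cite{Auslanderbook}. On the algebraic side, the natural next class is that of \emph{completely regular} semigroups, in which every element belongs to a subgroup. It contains, for example, the Ellis semigroups of bijective substitutions \cite{KellendonkYassawi}. One would like to know which dynamical property takes the place of distality for this class.

Barge and Kellendonk \cite{BargeKellendonk} identified a candidate. Recall that $(x,y)$ is a \emph{forward Li--Yorke pair} if
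\[
\liminf_{n\to\infty}d(T^nx,T^ny)=0<\limsup_{n\to\infty}d(T^nx,T^ny),
\]
and a \emph{backward Li--Yorke pair} if the same holds for $T^{-1}$. A system with no Li--Yorke pairs of either kind has a completely regular Ellis semigroup. By \cite[Theorem~4.12]{BargeKellendonk}, the converse is true when $X$ is totally disconnected. The proof passes to a subshift factor, and such factors are not available in general. To our knowledge, it has remained open whether the hypothesis on $X$ can be dropped.

The standard minimal systems with connected fibres give no hint of a failure. In the examples of Floyd and Auslander \cite{Floyd,Auslander,HaddadJohnson}, the Li--Yorke pairs lie in arcs which the dynamics contracts. An element of $E(X)$ which preserves fibres and maps one of them injectively onto a proper subarc cannot belong to a subgroup.

This article shows that the hypothesis cannot be dropped, and it isolates features which every counterexample must have.

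\paragraph{Main results}
We write $\cont=2^{\aleph_0}$. The remaining terminology is recalled in Section~\ref{sec: ellis}.

\begin{introthm}\label{thm: A}
Let $G$ be an infinite compact metrisable abelian group and suppose that $\alpha\in G$ generates a dense subgroup. There is a minimal and uniformly rigid TDS $(X,T)$, with $X$ homeomorphic to a subset of $G\times[0,1]$, which is a regular almost automorphic extension of the rotation by $\alpha$ and has the following properties.
\begin{enumerate}
\item $E(X)$ is completely regular.
\item Each fibre of $X\to G$ is a point or an arc, and the fibre over $0$ is an arc. Any two distinct points of a fibre form a forward and a backward Li--Yorke pair.
\item The complement of the kernel of $E(X)$ is a disjoint union of groups $H_s$, $s\in[0,1)$, with $H_sH_{s'}=H_{\max\{s,s'\}}$.
\end{enumerate}
Moreover, $(X,T)$ can be chosen to be tame, and it can be chosen so that $E(X)$ has $2^{\cont}$ minimal idempotents.
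\end{introthm}

If $G$ is the circle, then $X$ is a continuum in the annulus. Suspending gives counterexamples for flows as well (Remark~\ref{rem: flows}).

As in the Floyd--Auslander systems, the fibres of $X$ are cut out by infinite compositions of interval maps; this way of describing such systems is taken from Fuhrmann and Liu \cite{FuhrmannLiu}. We make two changes. First, the contractions are replaced by the \emph{idempotent} maps $t\mapsto\max\{t,s\}$. Second, the level $s$ depends logarithmically on the base point, so that it behaves asymptotically like a non-archimedean norm on $G$. As a result, an element of $E(X)$ which shortens the fibres without collapsing them shortens them no further when it is applied again.

Slowly varying functions are a familiar source of recurrent non-distal behaviour, see Katznelson and Weiss \cite{KatznelsonWeiss}. Large families of idempotents occur in the monothetic semigroups studied by West \cite{West} and by Brown and Moran \cite{BrownMoran}. Our way of producing $2^{\cont}$ minimal idempotents, by prescribing digit by digit the point to which a fibre collapses, follows the method of \cite{FuhrmannLiu}.

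The second result is much easier to prove. It shows that the continuum of groups in Theorem~\ref{thm: A} is not an accident of the construction, and that one consequence of the absence of Li--Yorke pairs, zero entropy \cite{BGKM}, does survive.

\begin{introthm}\label{thm: B}
Let $(X,T)$ be a TDS whose Ellis semigroup is completely regular.
\begin{enumerate}
\item If $(x,y)$ is a forward Li--Yorke pair and $0<\eta<\limsup_{n\to\infty}d(T^nx,T^ny)$, then there is an idempotent $e\in E(X)$ with
\[
\sup_{n\in\Z}d(T^nex,T^ney)=\eta .
\]
\item $(X,T)$ has zero topological entropy.
\end{enumerate}
\end{introthm}

Consequently, the equivalence of Barge and Kellendonk extends to all expansive homeomorphisms and to all systems with fewer than $\cont$ idempotents (Corollary~\ref{cor: equivalence}). The tame systems in Theorem~\ref{thm: A} have exactly $\cont$ idempotents, so the latter bound is sharp.

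\paragraph{Outline}
Section~\ref{sec: prelim} recalls what we need about Ellis semigroups and defines our systems. In Section~\ref{sec: preparations}, we prove Theorem~\ref{thm: B} and establish the basic dynamical properties of these systems. Their Ellis semigroups are analysed in Section~\ref{sec: main}, which completes the proof of Theorem~\ref{thm: A}.

\section{Preliminaries and background}\label{sec: prelim}

The first part of this section is standard. The second part contains the construction and fixes notation for the rest of the article.

\subsection{The Ellis semigroup, its subgroups, and Li--Yorke pairs}\label{sec: ellis}

Let $(X,T)$ be a TDS. The semigroup $E(X)$ is compact, its elements commute with $T$, and $p\mapsto pq$ is continuous for each $q$. It acts diagonally on $X\times X$, and $E(X)w$ is the orbit closure of $w$. We use the following facts, see \cite{Auslanderbook,HindmanStrauss}.
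\begin{itemize}
\item Every left ideal contains a minimal left ideal, and each minimal left ideal is a union of groups.
\item The union of the minimal left ideals is the smallest two-sided ideal, called the \emph{kernel}. The idempotents in the kernel are the \emph{minimal idempotents}.
\item If $(X,T)$ is minimal and $L$ is a minimal left ideal, then $Lx=X$ for every $x\in X$.
\end{itemize}
Set
\[
A^{\pm}=\bigcap_{N\in\N}\overline{\{T^{\pm n}\colon n\ge N\}}.
\]
These are closed left ideals, and $E(X)=\{T^n\colon n\in\Z\}\cup A^+\cup A^-$. The $\omega$-limit set of a point $w$ of $X$ or $X\times X$ is $A^+w$. We call $w$ \emph{forward recurrent} if $w\in A^+w$. In that case, the whole orbit of $w$ lies in the closure of $\{T^nw\colon n\geq1\}$.

A pair $(x,y)$ is \emph{forward asymptotic} if $d(T^nx,T^ny)\to0$ as $n\to\infty$. We include the short proof of the implication that holds on every space.

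\begin{prop}[{\cite{BargeKellendonk}}]\label{prop: easy direction}
If $(X,T)$ has neither forward nor backward Li--Yorke pairs, then $E(X)$ is completely regular.
\end{prop}

\begin{proof}
Let $L\subseteq A^+$ be a minimal left ideal and $u\in L$ an idempotent. For $x\in X$, the element $u$ maps $(x,ux)$ to the diagonal. As this pair is not Li--Yorke, it is forward asymptotic. Hence $p=pu\in L$ for all $p\in A^+$, so that $A^+=L$ is a union of groups. The same applies to $A^-$, and the powers of $T$ form a group.
\end{proof}

The system $(X,T)$ is \emph{tame} if $|E(X)|\le\cont$; see \cite{GlasnerMegrelishvili} for equivalent conditions. It is \emph{uniformly rigid} if $T^{m_j}$ converges uniformly to the identity for some sequence $m_j\to\infty$. A minimal system is a \emph{regular almost automorphic extension} of a minimal rotation if it factors onto that rotation in such a way that Haar almost every fibre is a single point.

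\subsection{Skew-products of truncations over a rotation}\label{sec: construction}

From now on, $G$ and $\alpha$ are as in Theorem~\ref{thm: A}, and $\varrho$ is a metric on $G$. Let $\T=\R/\Z$, and let $\|\theta\|$ be the distance of $\theta\in\T$ from $0$.

\paragraph{The interval maps}
For $n\in\N=\{1,2,\ldots\}$, put $\delta_n=2^{-n-3}$ and define $\ell_n\colon\T\to[0,1]$ by
\[
\ell_n(\theta)=
\begin{cases}
0&\text{if }\|\theta\|\le\delta_n,\\
\frac1n\log_2\bigl(\|\theta\|/\delta_n\bigr)&\text{if }\delta_n\le\|\theta\|\le1/8,\\
1&\text{if }\|\theta\|\geq 1/8.
\end{cases}
\]
This function is $(2/\delta_n)$-Lipschitz. Doubling $\|\theta\|$ raises it by at most $1/n$, so
\begin{equation}\label{eq: ultra}
\ell_n(\theta\pm\theta')\le\max\{\ell_n(\theta),\ell_n(\theta')\}+1/n .
\end{equation}
Fix surjective $(2/\delta_n)$-Lipschitz functions $c_n\colon\T\to[0,1]$ with $c_n(\theta)=1$ for $\|\theta\|\le1/4$. Two particular choices will be made in Section~\ref{sec: idempotents}; until then, the $c_n$ are arbitrary. Define
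\[
f_{n,\theta}\colon[0,1]\to[0,1],\qquad f_{n,\theta}(t)=\min\bigl\{\max\{t,\ell_n(\theta)\},\,c_n(\theta)\bigr\}.
\]
These maps are non-decreasing and $1$-Lipschitz. We have
\begin{equation}\label{eq: regimes}
f_{n,\theta}(t)=\max\{t,\ell_n(\theta)\}\ \text{ if }\|\theta\|\le1/4,
\qquad
f_{n,\theta}(t)=c_n(\theta)\ \text{ if }\|\theta\|\ge1/8,
\end{equation}
and
\begin{equation}\label{eq: lipschitz}
\|f_{n,\theta}-f_{n,\theta'}\|_\infty\le2\|\theta-\theta'\|/\delta_n .
\end{equation}

\paragraph{The characters}
Evaluation at $\alpha$ embeds the infinite group of characters $G\to\T$ as a dense subgroup of $\T$. We may therefore choose characters $\chi_1,\chi_2,\ldots$ recursively as follows. Suppose that $\chi_k$ has been chosen for $k<n$, with $\chi_k(\alpha)$ represented by $\beta_k>0$. Set
\[
V_n=\{v\in G\colon \varrho(v,0)<1/n\text{ and }\|\chi_k(v)\|<2^{-n}\delta_k\text{ for all }k<n\}.
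\]
By minimality of the rotation, there is $g_n\in\N$ such that for each $\gamma\in G$, any $g_n$ consecutive integers include an $m$ with $m\alpha-\gamma\in V_n$. Now choose $\chi_n$ so that $\chi_n(\alpha)$ is represented by a number $\beta_n>0$ with
\begin{equation}\label{eq: beta}
g_n\beta_n\le2^{-n}\delta_n
\qquad\text{and}\qquad
(2/\beta_k+g_k)\,\beta_n\le2^{-n}\delta_n\quad(k<n).
\end{equation}
This choice lets us prescribe the value of one character at a time.

\begin{lem}\label{lem: times}
For all $j\in\N$, $\gamma\in G$ and $\theta\in\T$, there is an integer $m\ge j$ such that
\[
m\alpha-\gamma\in V_j,\qquad
\|\chi_j(m\alpha-\gamma)-\theta\|\le2^{-j}\delta_j,\qquad
\|\chi_k(m\alpha)\|\le2^{-k}\delta_k\quad(k>j).
\]
\end{lem}

\begin{proof}
Represent $\theta+\chi_j(\gamma)$ by $\vartheta\in[1,2)$. Choose an integer $m$ in $[\vartheta/\beta_j,\vartheta/\beta_j+g_j)$ with $m\alpha-\gamma\in V_j$. Then $0\le m\beta_j-\vartheta<g_j\beta_j$ and $j\le1/\beta_j\le m<2/\beta_j+g_j$. Both estimates now follow from \eqref{eq: beta}.
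\end{proof}

\paragraph{The space}
For $z\in G$, write $f_n^z=f_{n,\chi_n(z)}$ and $f^z_{n,m}=f^z_n\circ\cdots\circ f^z_{m-1}$ for $n<m$. Let
\[
X=\bigl\{(z,(t_n)_{n\in\N})\in G\times[0,1]^\N\colon t_n=f_n^z(t_{n+1})\text{ for all }n\in\N\bigr\}.
\]
This is a compact metrisable space. We denote the projection to $G$ by $\pi$, and we write $x_n$ for the coordinate $t_n$ of a point $x\in X$. To describe the fibres of $\pi$, put
\[
S_n(z)=\sup_{k\ge n}\ell_k(\chi_k(z)),\qquad \nu(z)=\lim_{n\to\infty}S_n(z).
\]
Each $S_n$ is lower semicontinuous, and \eqref{eq: ultra} gives
\begin{equation}\label{eq: ultra S}
S_n(z\pm z')\le\max\{S_n(z),S_n(z')\}+1/n,\qquad
\nu(z\pm z')\le\max\{\nu(z),\nu(z')\}.
\end{equation}
Since $\beta_n\le\delta_n$, we have $\nu(\alpha)=0$. Hence $\nu(z+m\alpha)=\nu(z)$ for all $m\in\Z$. Moreover,
\[
G_s=\{z\in G\colon\nu(z)\le s\}
\]
is a subgroup of $G$ for each $s\in[0,1]$.

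\begin{lem}\label{lem: fibres}
For $z\in G$ and $t\in[0,1]$, the limits $[z,t]_n=\lim_{m\to\infty}f^z_{n,m}(t)$ exist and define a point $[z,t]\in\pi^{-1}(z)$. Every point of $X$ is of this form. Furthermore, the following hold.
\begin{enumerate}
\item[(a)] If $S_n(z)<1$, then $[z,t]_n=\max\{t,S_n(z)\}$. If $S_n(z)=1$, then $[z,t]_n$ does not depend on $t$.
\item[(b)] If $\nu(z)=1$, then $\pi^{-1}(z)$ is a single point.
\item[(c)] If $\nu(z)<1$, then $[z,t]=[z,\max\{t,\nu(z)\}]$, and $t\mapsto[z,t]$ is a homeomorphism from $[\nu(z),1]$ onto $\pi^{-1}(z)$ with inverse $x\mapsto\lim_nx_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\ell_k(\chi_k(z))<1$ for all $k\ge n$. By \eqref{eq: regimes}, $f^z_{n,m}(t)$ is the maximum of $t$ and the numbers $\ell_k(\chi_k(z))$ with $n\le k<m$. It thus converges to $\max\{t,S_n(z)\}$. Otherwise, $S_n(z)=1$ and $f_k^z$ is constant for some $k\ge n$. Then $f^z_{n,m}(t)$ depends neither on $t$ nor on $m>k$. This proves the existence of the limits as well as (a). Continuity of $f_n^z$ gives $[z,t]\in X$.

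Let $x\in\pi^{-1}(z)$, and let $t$ be an accumulation point of $(x_m)_m$. Since $x_n=f^z_{n,m}(x_m)$ and $f^z_{n,m}$ is $1$-Lipschitz, we obtain $x=[z,t]$.

Part (b) is immediate from (a). In the situation of (c), we have $[z,t]_n=\max\{t,S_n(z)\}$ for all large $n$. These coordinates determine the earlier ones and converge to $\max\{t,\nu(z)\}$, which proves (c).
\end{proof}

Each coordinate of $[z,t]$ is non-decreasing in $t$. Therefore $x\mapsto(\pi(x),\sum_n2^{-n}x_n)$ is injective, and so it embeds $X$ in $G\times[0,1]$.

We record two estimates. By \eqref{eq: lipschitz} and since all maps involved are $1$-Lipschitz,
\[
\|f^{z+v}_{n,m}-f^z_{n,m}\|_\infty\le2\sum_{k=n}^{m-1}\|\chi_k(v)\|/\delta_k .
\]
Letting $m\to\infty$, we get
\begin{equation}\label{eq: tail}
\bigl|[z+v,t]_n-[z,t]_n\bigr|\le2\sum_{k\ge n}\|\chi_k(v)\|/\delta_k .
\end{equation}
Taking $m=j$ instead, we get
\begin{equation}\label{eq: head}
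\bigl|[z+v,t]_n-f^z_{n,j}\bigl([z+v,t]_j\bigr)\bigr|\le2j\,2^{-j}\qquad(v\in V_j,\ n<j).
\end{equation}

\paragraph{The map}
Since $\nu(z+\alpha)=\nu(z)$, Lemma~\ref{lem: fibres} shows that
\[
T[z,t]=[z+\alpha,t]
\]
is a well-defined bijection of $X$. To see that it is continuous, let $x=[z,t]$. By \eqref{eq: beta} and \eqref{eq: tail}, $|(Tx)_m-x_m|\le2^{2-m}$. Thus
\[
\bigl|(Tx)_n-f^{z+\alpha}_{n,m}(x_m)\bigr|\le2^{2-m}\qquad(m>n),
\]
so $x\mapsto(Tx)_n$ is a uniform limit of continuous functions. Hence $(X,T)$ is a TDS, and $\pi$ is a factor map onto the rotation by $\alpha$.

\section{Preparations}\label{sec: preparations}

We first treat arbitrary systems and prove Theorem~\ref{thm: B}. Afterwards, we return to the systems just constructed.

\subsection{Consequences of complete regularity}

In this subsection, $(X,T)$ is any TDS. For $w=(x,y)\in X\times X$, set
\[
D(w)=\sup_{n\in\Z}d(T^nx,T^ny).
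\]
Note that $D(qw)\le D(w)$ for all $q\in E(X)$.

\begin{lem}\label{lem: recurrence}
Suppose that $E(X)$ is completely regular. Let $w\in X\times X$ and $p\in A^+$. Then $pw$ is forward recurrent, and $D(pw)=D(ew)$ for some idempotent $e\in E(X)$.
\end{lem}

\begin{proof}
Let $e$ be the identity of a subgroup containing $p$, and let $p'$ be the inverse of $p$ in this subgroup. Then $e=p'p\in A^+$ and $e(pw)=pw$, so $pw$ is forward recurrent. The identities $ew=p'(pw)$ and $pw=p(ew)$ give $D(pw)=D(ew)$.
\end{proof}

For the statement on entropy, we use the following known result. Here $\mu\times_{\mathcal F}\mu$ denotes the relatively independent self-joining of $\mu$ over a $\sigma$-algebra $\mathcal F$.

\begin{thm}[{see \cite{BHR} and \cite{BGKM}}]\label{thm: BHR}
Let $\mu$ be an ergodic measure of positive entropy for $(X,T)$, with Pinsker $\sigma$-algebra $\Pi$. Then $\mu\times_\Pi\mu$ is ergodic. Moreover, there is a $\sigma$-algebra $\mathcal F\supseteq\Pi$ such that $\mu\times_{\mathcal F}\mu$ is concentrated on the forward asymptotic pairs, but not on the diagonal.
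\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
(1) Put $d_n=d(T^nx,T^ny)$. Since $\liminf_{n\to\infty}d_n=0$ and $T$ is uniformly continuous, there are arbitrarily long intervals of arbitrarily large integers on which $d_n<\eta$. On the other hand, $d_n\ge\eta$ for infinitely many $n\in\N$. Taking the last such time before each of these intervals, we find $n_j\to\infty$ with
\[
d_{n_j}\ge\eta\qquad\text{and}\qquad d_{n_j+k}<\eta\quad(1\le k\le j).
\]
Let $p\in A^+$ be an accumulation point of $(T^{n_j})_j$. Then $d(px,py)\ge\eta$, while $d(T^kpx,T^kpy)\le\eta$ for all $k\ge1$. By Lemma~\ref{lem: recurrence}, $(px,py)$ is forward recurrent, so the last inequality holds for all $k\in\Z$. Hence $D(px,py)=\eta$, and the same lemma provides the required idempotent.

(2) Suppose that the entropy is positive. By the variational principle, there is a measure $\mu$ as in Theorem~\ref{thm: BHR}. Let $(\mu_x)_{x\in X}$ be its disintegration over $\Pi$, and let $\lambda=\mu\times_\Pi\mu=\int\mu_x\times\mu_x\,d\mu(x)$. For $\mu$-almost every $x$, we have
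\[
x\in\supp\mu_x\qquad\text{and}\qquad\supp\mu_x\times\supp\mu_x\subseteq\supp\lambda .
\]
The measure $\mu\times_{\mathcal F}\mu$ has both marginals equal to $\mu$. Since $\Pi\subseteq\mathcal F$, it is concentrated on pairs $(x,y)$ with $\mu_x=\mu_y$. It is therefore concentrated on $\supp\lambda$. Consequently, $\supp\lambda$ contains a forward asymptotic pair outside the diagonal, and such a pair is not forward recurrent. But $\lambda$ is ergodic, so $\supp\lambda=A^+w$ for some $w\in X\times X$. This contradicts Lemma~\ref{lem: recurrence}.
\end{proof}

The first case of the next statement is the theorem of Barge and Kellendonk.

\begin{cor}\label{cor: equivalence}
Suppose that $X$ is totally disconnected, or that $T$ is expansive, or that $E(X)$ has fewer than $\cont$ idempotents. Then $E(X)$ is completely regular if and only if $(X,T)$ has neither forward nor backward Li--Yorke pairs.
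\end{cor}

\begin{proof}
One direction is Proposition~\ref{prop: easy direction}. For the other, suppose that $E(X)$ is completely regular and that there is a Li--Yorke pair. Replacing $T$ by $T^{-1}$ if necessary, we may assume that it is a forward one. By Theorem~\ref{thm: B}, there are at least $\cont$ idempotents, and for every compatible metric, $D$ takes all sufficiently small positive values. The latter is impossible for expansive $T$. It is also impossible for totally disconnected $X$, since such a space has a compatible metric with values in $\{0\}\cup\{2^{-k}\colon k\in\N\}$.
\end{proof}

\subsection{Minimality, rigidity, and Li--Yorke pairs of the skew-products}

For the rest of the article, $(X,T)$ is the system of Section~\ref{sec: construction}.

\begin{prop}\label{prop: dynamics}
The system $(X,T)$ is minimal and uniformly rigid, and it is a regular almost automorphic extension of the rotation by $\alpha$. Any two distinct points of a fibre of $\pi$ form a forward and a backward Li--Yorke pair.
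\end{prop}

\begin{proof}
\emph{Minimality.} Consider two points $[z,t]$ and $[z',b]$. For each $j$, choose $\theta_j\in\T$ with $\|\theta_j\|\ge1/4$ and $c_j(\theta_j)=b$. Then $f_{j,\theta_j}$ is constant with value $b$. By Lemma~\ref{lem: times}, there is $m_j$ such that $v_j=m_j\alpha-(z'-z)$ lies in $V_j$ and satisfies
\[
\|\chi_j(z'+v_j)-\theta_j\|\le2^{-j}\delta_j .
\]
We have $T^{m_j}[z,t]=[z'+v_j,t]$. By \eqref{eq: lipschitz}, the $j$-th coordinate of this point is within $2^{1-j}$ of $b$. By \eqref{eq: head}, its $n$-th coordinate is then within $(2j+2)2^{-j}$ of $f^{z'}_{n,j}(b)$ for $n<j$. As $j\to\infty$, we have $v_j\to0$ and $f^{z'}_{n,j}(b)\to[z',b]_n$. Hence $T^{m_j}[z,t]\to[z',b]$.

\emph{Uniform rigidity.} Apply Lemma~\ref{lem: times} with $\gamma=0$ and $\theta=0$. This gives $m_j\ge j$ with $m_j\alpha\to0$ and
\[
\sum_{k\ge1}\|\chi_k(m_j\alpha)\|/\delta_k\le(j+1)2^{-j}.
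\]
By \eqref{eq: tail}, $T^{m_j}$ converges uniformly to the identity. Then so does $T^{-m_j}$.

\emph{Regularity.} The closed subgroup $\chi_n(G)$ of $\T$ contains $\beta_n\in(0,1/32]$. It is thus either all of $\T$ or cyclic of order at least $32$. In both cases, $\{z\colon\|\chi_n(z)\|\ge1/8\}$ has Haar measure at least $1/2$. The points lying in infinitely many of these sets form a set of measure at least $1/2$, and $\nu=1$ on it. Since $\nu$ is invariant and the rotation is ergodic, $\nu=1$ almost everywhere. By Lemma~\ref{lem: fibres}(b), almost every fibre is a single point.

\emph{Li--Yorke pairs.} Let $x\ne y$ lie in the same fibre. The forward and the backward orbit of $\pi(x)$ both accumulate at a point with a one-point fibre. So $d(T^nx,T^ny)$ has lower limit $0$ in both time directions. By uniform rigidity, both upper limits are at least $d(x,y)$.
\end{proof}

\section{Li--Yorke pairs do not obstruct complete regularity}\label{sec: main}

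We now determine how the elements of $E(X)$ act on the fibres. If $T^{m_i}\to p$ along a net, then $m_i\alpha$ converges to some $\gamma\in G$, and $\pi(px)=\pi(x)+\gamma$ for all $x\in X$. We say that $p$ \emph{lies over} $\gamma$. Let
\[
K=\{p\in E(X)\colon p\text{ is constant on each fibre of }\pi\}.
\]
For $s\in[0,1)$ and $\gamma\in G_s$, define $p_{\gamma,s}\colon X\to X$ by
\[
p_{\gamma,s}[z,t]=[z+\gamma,\max\{t,s\}].
\]
This map is well defined by Lemma~\ref{lem: fibres}, because \eqref{eq: ultra S} gives $\nu(z)\le\max\{s,\nu(z+\gamma)\}$. It sends the fibre over $0$ onto the arc $\{[\gamma,t]\colon s\le t\le1\}$. In particular, it is not constant on that fibre, and it determines $\gamma$ and $s$. Clearly,
\begin{equation}\label{eq: product}
p_{\gamma,s}\,p_{\gamma',s'}=p_{\gamma+\gamma',\max\{s,s'\}} .
\end{equation}
Hence $H_s=\{p_{\gamma,s}\colon\gamma\in G_s\}$ is a group under composition, isomorphic to $G_s$, and $H_sH_{s'}=H_{\max\{s,s'\}}$.

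\subsection{The Ellis semigroup as a union of groups}

The following lemma is the heart of the proof. It says that a single number controls the action of an element of $E(X)$ on all fibres at once.

\begin{lem}\label{lem: limits}
Let $(m_i)$ be a net of integers such that $T^{m_i}\to p$, where $p$ lies over $\gamma$. Put $h_i=m_i\alpha-\gamma$ and suppose that $S_1(h_i)\to s$. Then $\nu(\gamma)\le s$. If $s<1$, then $p=p_{\gamma,s}$. If $s=1$, then $p\in K$.
\end{lem}

\begin{proof}
The first claim holds because $\nu(\gamma)=\nu(h_i)\le S_1(h_i)$ for all $i$.

Fix $z\in G$ and put $z'=z+\gamma$, so that
\[
p[z,t]=\lim_i\,[z'+h_i,t]\qquad(t\in[0,1]).
\]
If $\nu(z')=1$, then the fibre over $z'$ is a single point, and both remaining claims hold trivially on $\pi^{-1}(z)$. So assume that $\nu(z')<1$.

Fix $n$ and put $s_n=\max\{s,S_n(z')\}$. We show that
\begin{equation}\label{eq: sandwich}
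s_n-1/n\le\liminf_iS_n(z'+h_i)\le\limsup_iS_n(z'+h_i)\le s_n+1/n .
\end{equation}
Since $h_i\to0$, we eventually have $\ell_k(\chi_k(h_i))=0$ for all $k<n$. Thus $S_n(h_i)\to s$, and the upper bound follows from \eqref{eq: ultra S}. For the lower bound, write $\sigma=\liminf_iS_n(z'+h_i)$. Lower semicontinuity gives $\sigma\ge S_n(z')$. Applying \eqref{eq: ultra S} to $h_i=(z'+h_i)-z'$, we get $s\le\max\{\sigma,S_n(z')\}+1/n=\sigma+1/n$. This proves \eqref{eq: sandwich}.

Suppose that $s<1$. For all large $n$, we have $s_n+1/n<1$. For such $n$, Lemma~\ref{lem: fibres}(a) and \eqref{eq: sandwich} show that the $n$-th coordinate of $p[z,t]$ is within $1/n$ of $\max\{t,s_n\}$. So the coordinates of $p[z,t]$ converge to $\max\{t,s,\nu(z')\}$. By Lemma~\ref{lem: fibres}(c), $p[z,t]=[z',\max\{t,s\}]$.

Suppose that $s=1$. By Lemma~\ref{lem: fibres}(a),
\[
\bigl|[z'+h_i,t]_n-[z'+h_i,t']_n\bigr|\le1-S_n(z'+h_i)\qquad(t,t'\in[0,1]).
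\]
In view of \eqref{eq: sandwich}, the $n$-th coordinates of $p[z,t]$ and $p[z,t']$ differ by at most $1/n$. By Lemma~\ref{lem: fibres}(c), these two points are equal.
\end{proof}

\begin{prop}\label{prop: structure}
The set $K$ is the kernel of $E(X)$, and
\[
E(X)=K\sqcup\bigsqcup_{s\in[0,1)}H_s .
\]
In particular, $E(X)$ is completely regular.
\end{prop}

\begin{proof}
Every $p\in E(X)$ is the limit of a net $(T^{m_i})$. After passing to a subnet, $S_1(h_i)$ converges as well. So Lemma~\ref{lem: limits} gives the inclusion from left to right.

Conversely, let $s\in[0,1)$ and $\gamma\in G_s$. Apply Lemma~\ref{lem: times} to $j$, $\gamma$ and $\theta_j=2^{js}\delta_j$, and note that $\ell_j(\theta_j)=s$. We obtain integers $m_j$ such that $h_j=m_j\alpha-\gamma$ tends to $0$ and
\begin{align*}
\ell_k(\chi_k(h_j))&=0&&(k<j),\\
|\ell_j(\chi_j(h_j))-s|&\le2^{1-j},\\
\ell_k(\chi_k(h_j))&\le S_j(\gamma)+1/j&&(k>j).
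\end{align*}
The last line uses \eqref{eq: ultra} and $\ell_k(\chi_k(m_j\alpha))=0$. Since $S_j(\gamma)\to\nu(\gamma)\le s$, it follows that $S_1(h_j)\to s$. By Lemma~\ref{lem: limits}, every accumulation point of $(T^{m_j})_j$ equals $p_{\gamma,s}$. Hence $H_s\subseteq E(X)$.

The set $K$ is non-empty. Indeed, by minimality some $p\in E(X)$ maps $[0,1]$, the top point of the fibre over $0$, to its bottom point $[0,0]$, and no element of any $H_s$ does this. As elements of $E(X)$ map fibres into fibres, $K$ is a two-sided ideal. So it contains the kernel. Now let $u$ be an idempotent in a minimal left ideal $L$. Being an idempotent, $u$ lies over $0$, so $x$ and $ux$ always belong to the same fibre. For $p\in K$, this gives $p=pu\in L$. Therefore $K=L$ is the kernel, and it is a union of groups.
\end{proof}

\subsection{Few and many minimal idempotents}\label{sec: idempotents}

The functions $c_n$ have no influence on the groups $H_s$, but they do affect the kernel. If they vary slowly, then all fibres collapse to the same height.

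\begin{prop}\label{prop: tame}
Let $c_n(\theta)=\min\{1,2-4\|\theta\|\}$ for all $n$. Then $K$ consists precisely of the maps
\[
q_{\gamma,b}\colon[z,t]\mapsto[z+\gamma,b]\qquad(\gamma\in G,\ b\in[0,1]).
\]
In particular, $(X,T)$ is tame and $E(X)$ has exactly $\cont$ idempotents.
\end{prop}

\begin{proof}
We write $a\vee t=\max\{a,t\}$. Let $z'\in G$, $a<1$ and $n\in\N$ satisfy $S_n(z')\le a$, and put $\eps_n=\max\{1/n,2^{-n(1-a)}\}$. We claim that
\begin{equation}\label{eq: comparison}
\bigl|a\vee[z'+h,t]_n-a\vee[h,t]_n\bigr|\le\eps_n\qquad(h\in G,\ t\in[0,1]).
\end{equation}
It suffices to prove that for $k\ge n$ and $t,t'\in[0,1]$,
\[
|a\vee t'-a\vee t|\le\eps_n\quad\Longrightarrow\quad\bigl|a\vee f_k^{z'+h}(t')-a\vee f_k^h(t)\bigr|\le\eps_n,
\]
because we can then iterate this implication from $k=m-1$ down to $k=n$ and let $m\to\infty$.

Put $\theta=\chi_k(h)$ and $\theta'=\chi_k(z'+h)$. As $\ell_k(\theta'-\theta)\le a$, we have $\|\theta'-\theta\|\le2^{-k(1-a)}/8$. Suppose first that $\|\theta\|,\|\theta'\|\le1/4$. Then the two maps are $t\mapsto t\vee\ell_k(\theta)$ and $t\mapsto t\vee\ell_k(\theta')$. By \eqref{eq: ultra}, $|a\vee\ell_k(\theta')-a\vee\ell_k(\theta)|\le1/k$, and the implication follows. In the remaining case, $\|\theta\|,\|\theta'\|\ge1/8$. Then both maps are constant, and their values differ by at most $4\|\theta'-\theta\|\le\eps_n$. This proves \eqref{eq: comparison}.

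Now let $p=\lim_iT^{m_i}\in K$ lie over $\gamma$, and put $h_i=m_i\alpha-\gamma$. There is $b\in[0,1]$ with $p[-\gamma,t]=[0,b]$ for all $t$. In other words, $[h_i,t]_n\to b$ for all $t$ and $n$. Fix $z\in G$ and put $z'=z+\gamma$. If $\nu(z')=1$, then trivially $p[z,t]=[z',b]$. Otherwise, write $p[z,t]=[z',b']$ with $b'\ge\nu(z')$, and let $a\in(\nu(z'),1)$. For large $n$, we have $S_n(z')\le a$, and hence $a\vee[z',b']_n=a\vee b'$. Taking the limit along $h=h_i$ in \eqref{eq: comparison} gives $|a\vee b'-a\vee b|\le\eps_n$. Letting first $n\to\infty$ and then $a\searrow\nu(z')$, we obtain $b'=b\vee\nu(z')$. Thus $p=q_{\gamma,b}$.

Conversely, $K$ is a minimal left ideal and $(X,T)$ is minimal. So for any $\gamma$ and $b$, some $p\in K$ maps $[-\gamma,0]$ to $[0,b]$, and this $p$ must be $q_{\gamma,b}$. Together with Proposition~\ref{prop: structure}, this yields $|E(X)|=\cont$. The idempotents are the maps $p_{0,s}$ and $q_{0,b}$.
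\end{proof}

If instead the $c_n$ have narrow dips, then different fibres can be collapsed to independently chosen heights.

\begin{prop}\label{prop: wild}
Let $c_n(\theta)=\min\{1,\|\theta-1/2\|/\delta_n\}$ for all $n$. Then $E(X)$ has $2^{\cont}$ minimal idempotents.
\end{prop}

\begin{proof}
Let $\xi\in\{0,1\}^\N$. For each $j$, Lemma~\ref{lem: times} with $\gamma=0$ and $\theta=2\xi_j\delta_j$ provides a multiple $v_j\in V_j$ of $\alpha$. Let $z_\xi$ be an accumulation point of the sums $v_1+\cdots+v_N$. We have $\|\chi_n(v_j)\|\le2^{-n}\delta_n$ for $j<n$ and $\|\chi_n(v_j)\|\le2^{-j}\delta_n$ for $j>n$. Therefore
\[
\|\chi_n(z_\xi)-2\xi_n\delta_n\|\le(n+1)2^{-n}\delta_n\qquad(n\in\N).
\]
In particular, $\|\chi_n(z_\xi)\|\le3\delta_n$. Hence $\nu(z_\xi)=0$ and $[z_\xi,0]\ne[z_\xi,1]$.

Using Lemma~\ref{lem: times} once more, choose integers $m_j$, independent of $\xi$, such that $w_j=m_j\alpha$ lies in $V_j$ and $\|\chi_j(w_j)-1/2\|\le2^{-j}\delta_j$. Then $\chi_j(z_\xi+w_j)$ is within $(j+2)2^{-j}\delta_j$ of $\theta=1/2+2\xi_j\delta_j$. For this $\theta$, the map $f_{j,\theta}$ is constant with value $\xi_j$. By \eqref{eq: lipschitz} and \eqref{eq: head},
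\[
\bigl|[z_\xi+w_j,t]_n-f^{z_\xi}_{n,j}(\xi_j)\bigr|\le(4j+4)2^{-j}\qquad(n<j,\ t\in[0,1]).
\]
Given a free ultrafilter $\mathcal U$ on $\N$, let $u_{\mathcal U}\in E(X)$ be the limit of $T^{m_j}$ along $\mathcal U$. The last estimate shows that
\[
u_{\mathcal U}[z_\xi,t]=\bigl[z_\xi,\ \mathcal U\text{-}\!\lim_j\xi_j\bigr]\qquad(\xi\in\{0,1\}^\N,\ t\in[0,1]).
\]
Distinct ultrafilters thus give distinct maps, and there are $2^{\cont}$ free ultrafilters on $\N$.

Each $u_{\mathcal U}$ lies over $0$, and it belongs to $K$ by Lemma~\ref{lem: limits}, since $S_1(w_j)=1$ for all $j$. So it sends every fibre to a single point of that same fibre. It is therefore an idempotent in the kernel. Finally, $|E(X)|\le|X^X|=2^{\cont}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
The embedding in $G\times[0,1]$ was given in Section~\ref{sec: construction}. Minimality, uniform rigidity, regularity and item (2) follow from Lemma~\ref{lem: fibres} and Proposition~\ref{prop: dynamics}. Items (1) and (3) follow from Proposition~\ref{prop: structure} and \eqref{eq: product}. The two final assertions are Propositions~\ref{prop: tame} and~\ref{prop: wild}.
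\end{proof}

\begin{rem}\label{rem: flows}
The fibres of $\pi$ are connected, so $X$ is connected whenever $G$ is. For $G=\T$, we thus obtain a minimal homeomorphism of a planar continuum.

For flows, consider the suspension $(Y,\varphi)$ of $(X,T)$ under the constant roof $1$. It is minimal and has Li--Yorke pairs. Each $p\in E(X)$ commutes with $T$ and so induces a map $\hat p\colon(x,r)\mapsto(px,r)$ on $Y$. The map $(\tau,p)\mapsto\varphi^\tau\hat p$ is continuous on $[0,1]\times E(X)$, and its image is the Ellis semigroup of the flow. Since $p\mapsto\hat p$ is a homomorphism and the maps $\varphi^\tau$ form a central subgroup, this semigroup is again a union of groups.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Auslander}
J.~Auslander, \emph{Mean-$L$-stable systems}, Illinois J. Math. \textbf{3} (1959), 566--579.

\bibitem{Auslanderbook}
J.~Auslander, \emph{Minimal flows and their extensions}, North-Holland Mathematics Studies 153, North-Holland, Amsterdam, 1988.

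\bibitem{BargeKellendonk}
M.~Barge and J.~Kellendonk, \emph{Complete regularity of Ellis semigroups of $\Z$-actions}, arXiv:2001.02751.

\bibitem{BGKM}
F.~Blanchard, E.~Glasner, S.~Kolyada and A.~Maass, \emph{On Li--Yorke pairs}, J. Reine Angew. Math. \textbf{547} (2002), 51--68.

\bibitem{BHR}
F.~Blanchard, B.~Host and S.~Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 671--686.

\bibitem{BrownMoran}
G.~Brown and W.~Moran, \emph{The idempotent semigroups of compact monothetic semigroups}, Proc. Roy. Irish Acad. Sect. A \textbf{72} (1972), 17--33.

\bibitem{Floyd}
E.~E.~Floyd, \emph{A nonhomogeneous minimal set}, Bull. Amer. Math. Soc. \textbf{55} (1949), 957--960.

\bibitem{FuhrmannLiu}
G.~Fuhrmann and C.~Liu, \emph{Idempotents in the Ellis semigroup of Floyd-Auslander systems}, arXiv preprint, 2025.

\bibitem{GlasnerMegrelishvili}
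E.~Glasner and M.~Megrelishvili, \emph{Hereditarily non-sensitive dynamical systems and linear representations}, Colloq. Math. \textbf{104} (2006), 223--283.

\bibitem{HaddadJohnson}
K.~N.~Haddad and A.~S.~A.~Johnson, \emph{Auslander systems}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2161--2170.

\bibitem{HindmanStrauss}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{KatznelsonWeiss}
Y.~Katznelson and B.~Weiss, \emph{When all points are recurrent/generic}, in: Ergodic theory and dynamical systems I, Progr. Math. 10, Birkh\"auser, Boston, 1981, 195--210.

\bibitem{KellendonkYassawi}
J.~Kellendonk and R.~Yassawi, \emph{The Ellis semigroup of bijective substitutions}, Groups Geom. Dyn. \textbf{16} (2022), 29--73.

\bibitem{West}
T.~T.~West, \emph{Weakly compact monothetic semigroups of operators in Banach spaces}, Proc. Roy. Irish Acad. Sect. A \textbf{67} (1968), 27--37.

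\end{thebibliography}

\end{document}
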